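\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\norme}[1]{\lVert #1\rVert}
\numberwithin{equation}{section}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lemma}[theorem]{LEMMA}
\newtheorem{proposition}[theorem]{PROPOSITION}
\newtheorem{remark}[theorem]{REMARK}

\begin{document}
\title{Uniform-in-time propagation of velocity moments for the magnetized Vlasov--Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study large solutions of the three-dimensional repulsive Vlasov--Poisson system in an external magnetic field that depends on time and position. If the field is bounded and vanishes outside a ball, we show that velocity moments of order $2<k<15/2$ stay bounded uniformly for all time. When $k>6$, so does the electric field. No smallness, symmetry or spatial moment is required, and the plasma may remain confined forever. The same bounds hold for fields decaying like $|x|^{-2}$, as long as some charge stays confined. We also prove that the plasma disperses outside the convex hull of the field, and that it disperses entirely in a field of constant direction.
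\end{abstract}

\section{Introduction}

A collisionless plasma with one species of particles, placed in an external magnetic field $B=B(t,x)$, is described by
\begin{equation}\label{VPB}\tag{VPB}
\left\{
\begin{aligned}
&\partial_t f+v\cdot\nabla_x f+(E+v\wedge B)\cdot\nabla_v f=0,\\
&f(0,x,v)=f^{in}(x,v)\geq0,
\end{aligned}\right.
\end{equation}
where $(t,x,v)\in\R_+\times\R^3\times\R^3$ and
\[
E=K*\rho,\qquad K(z)=\frac{z}{4\pi|z|^3},\qquad \rho=\int_{\R^3}f\,dv .
\]
Conservation of energy controls the second velocity moment. It does not prevent the energy from passing to fewer and fewer particles moving faster and faster. Bounds on higher moments exclude this, and they are the basis of the regularity theory.

For $B=0$, global classical solutions were obtained by Pfaffelmoser \cite{Pf}. Moments of order $k>3$ were propagated by Lions and Perthame \cite{LP}, and those of order $k>2$ by Pallard \cite{Pa}. Rege treated constant magnetic fields in \cite{R1} and fields $B=B(t)$ in \cite{R2}, where the case $B=B(t,x)$ is raised as an open problem. Ben Porat, Gagnebin, Iacobelli and Junn\'e \cite{BGIJ} handled such fields in dimension two and for the screened system. Wang \cite{W1} then derived a critical estimate on the density from Serre's compensated integrability \cite{S1,S2}, and Wu \cite{Wu} used this method to propagate all moments of order $k>2$ in any bounded magnetic field.

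In these results the constants depend on the length of the time interval. This leaves open the question of whether a magnetically confined plasma can slowly transfer its energy to arbitrarily high velocities. For $B=0$ and compactly supported data, Wang \cite{W2} has recently shown, using convex transport, that velocities remain bounded for all time. But in that case the plasma disperses \cite{IR,Pe}. A magnetic field can hold it in place forever (Remark \ref{rem:steady}), and then neither the density nor the electric field decays.

Our main result is a bound on the moments that does not depend on time, for every bounded field of finite extent. The proof has three ingredients.

The first is a space-time estimate outside the field. Serre \cite{S2} observed that the stress tensor of a repulsive Vlasov system is positive, so that it can be tested against convex functions of $(t,x)$. The magnetic force adds an error that grows with time. We remove it by flattening the test function on the support of $B$. We do so by taking a maximum of convex functions, a device reminiscent of Graf's construction in $N$-body scattering \cite{Gr}.

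The second is a localization of this estimate to the particles of a given speed. Velocity weights also appear in \cite{Wu}, where the electric force is treated as a source. On an unbounded time interval we must keep the sign of the Coulomb interaction, which the weight destroys. We recover it with a two-particle corrector.

The third is a bound on the remaining interactions that holds over all times and all distances. It comes from determinant inequalities in dimensions two and four.

Several questions remain. We do not know whether the exponent $15/2$ can be improved, or whether the velocity support of a compactly supported solution stays bounded. Our proof also uses the repulsive sign in an essential way.

\medskip
\textbf{Outline of the paper:} The results are stated in Section \ref{sec:results}. Section \ref{sec:ext} contains the estimates outside the field. The moments are propagated in Section \ref{sec:prop}, and dispersion is proved in Section \ref{sec:disp}. The form of Serre's inequality that we need is proved in the appendix.

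\subsection{Preliminaries}

We write $\int$ for an integral over $(x,v)$ or over $x$, according to the integrand. We write $\iint$ for an integral over two particles $(x,v)$ and $(x',v')$, with
\[
f'=f(t,x',v'),\qquad z=x-x',\qquad r=|z|.
\]
We set $\jx=(1+|x|^2)^{1/2}$, $M_k(t)=\int|v|^kf(t)$ and $\rho_g=\int g\,dv$.

A \emph{classical solution} is a $C^1$ solution, for a $C^1$ field $B$, which has compact support on each bounded time interval. It conserves the norms $\norme{f}_p$ and the energy $\mathcal E=\frac12M_2+\frac12\norme{E}_2^2$. Hence, for $P\geq1$,
\begin{equation}\label{basic}
\int_{|v|\geq P}f\lesssim P^{-2},\qquad \norme{\rho}_{5/3}\lesssim1,\qquad \norme{\rho*|\cdot|^{-1}}_\infty\lesssim1 .
\end{equation}
The standard inequality $\norme{\kappa*|\cdot|^{-2}}_\infty\lesssim\norme{\kappa}_{5/3}^{5/9}\norme{\kappa}_\infty^{4/9}$ and the conservation of mass give, for every $x$ and every fixed ball $D$,
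\begin{equation}\label{slowfield}
\int_{|v'|\leq P}\frac{f'}{r^2}\,dx'dv'\lesssim P^{4/3},\qquad
\int_{|v'|\leq P,\ x'\in D}\frac{f'}{r^2}\,dx'dv'\lesssim_D P^{4/3}\jx^{-2}.
\end{equation}

\section{Results}\label{sec:results}

\subsection{Propagation of moments}

\begin{theorem}\label{th:main}
Let $B\in L^\infty(\R_+\times\R^3)$ vanish for $|x|>R$, and let $2<k<15/2$. Assume that $0\leq f^{in}\in L^1\cap L^\infty(\R^6)$ and $M_k(0)<\infty$. Then \eqref{VPB} has a global weak solution $f\in L^\infty(\R_+;L^1\cap L^\infty(\R^6))$ such that
\begin{equation}\label{mainbound}
\sup_{t\geq0}M_k(t)\leq C\,(1+M_k(0)),
\end{equation}
where $C$ depends only on
\[
k,\quad R,\quad \norme{B}_\infty,\quad \mathcal E(0),\quad \norme{f^{in}}_1,\quad \norme{f^{in}}_\infty .
\]
If $k>6$, then $E\in L^\infty(\R_+\times\R^3)$.

If moreover $B\in C^1$ and $f^{in}\in C^1_c$, these bounds hold for the global classical solution, and
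\begin{equation}\label{tail}
\sup_{P\geq1}\ \sup_{t\geq0}\ P^{15/2}\int_{|v|\geq P}f(t)<\infty .
\end{equation}
\end{theorem}

The field of a bounded system of coils generally has a tail of order $|x|^{-3}$. The next theorem covers such fields for as long as they retain some charge.

\begin{theorem}\label{th:tail}
Let $|B(t,x)|\leq\beta\jx^{-2}$, and let $f$ be a classical solution on $[0,T]$ such that
\begin{equation}\label{confined}
\int_{|x|\leq R}\rho(t)\geq m_*>0\qquad\text{for all }t\in[0,T].
\end{equation}
Then $\sup_{t\leq T}M_k(t)\leq C(1+M_k(0))$ for $2<k<15/2$. The constant depends only on $k$, $R$, $\beta$, $m_*$, $\mathcal E(0)$, $\norme{f^{in}}_1$ and $\norme{f^{in}}_\infty$, and not on $T$.
\end{theorem}

From now on $P$ and $Q$ denote powers of two that are at least $1$, and
\[
W_P=\{v: P/2\leq|v|\leq2P\}.
\]
Both theorems follow from one a priori estimate.

\medskip
\noindent\textbf{Main estimate.} For a classical solution on $[0,T]$, under the assumptions of either theorem,
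\begin{equation}\label{mainest}
\sum_P P^k\sup_{t\leq T}\int_{v\in W_P}f(t)\leq C\,(1+M_k(0)),
\end{equation}
with $C$ independent of $T$.

\begin{remark}\label{rem:steady}
The following classical construction shows that the solutions in Theorem \ref{th:main} need not decay. In cylindrical coordinates $(s,\theta,x_3)$, let $B=\operatorname{curl}(s^{-1}\psi e_\theta)$. Here $\psi(s,x_3)$ is smooth, is supported in $\{|x|<R,\ s>0\}$, and takes the value $p_0=2R+2$. Let $F\geq0$ be smooth, supported in $[-1,1]\times[p_0-1,p_0+1]$, and positive in the interior of this square. Set
\[
f=\varepsilon F\big(\tfrac12|v|^2+U,\ sv_\theta+\psi\big)\one_{|x|\leq R},\qquad U=\frac1{4\pi|\cdot|}*\rho .
\]
For small $\varepsilon$, the contraction principle gives a bounded axisymmetric solution $U\geq0$. Then $f$ vanishes near $|x|=R$, and it is a nonzero compactly supported steady state.
\end{remark}

\subsection{Dispersion}

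The same method shows where confinement is impossible.

\begin{theorem}\label{th:disp}
Let $f$ be a global classical solution.
\begin{enumerate}
\item[(i)] If $B(t,\cdot)$ vanishes outside a fixed compact convex set $\cK$, then for every $\delta>0$
\[
\int_0^\infty\!\!\int_{\operatorname{dist}(x,\cK)>\delta}\rho^2\,dx\,dt<\infty .
\]
\item[(ii)] If $B$ is everywhere parallel to a fixed vector, then $\norme{E(t)}_2\to0$ as $t\to\infty$.
\end{enumerate}
\end{theorem}

\section{Estimates outside the magnetic field}\label{sec:ext}

In Sections \ref{sec:ext} and \ref{sec:prop}, $f$ is a classical solution on $[0,T]$ under the assumptions of Theorem \ref{th:main} or Theorem \ref{th:tail}. In both cases $|B|\lesssim\jx^{-2}$. Implicit constants depend only on the quantities listed in those theorems. In particular they never depend on $T$.

\subsection{The stress tensor}

Let $\hat v=(1,v)$ and $\hat z=(0,z)$. For a set $W$ of velocities, we define a measure $S_W$ on $[0,T]\times\R^3$, with values in the nonnegative symmetric $4\times4$ matrices, by
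\[
\langle S_W,H\rangle=\int_0^T\bigg[\int_{v\in W}f\ \hat v\cdot H(t,x)\hat v
+\frac1{8\pi}\iint_{v,v'\in W}\frac{ff'}{r^3}\int_0^1\hat z\cdot H(t,x'+\vartheta z)\hat z\,d\vartheta\bigg]dt .
\]
We write $S=S_{\R^3}$, so that $0\leq S_W\leq S$.

For a smooth function $\Phi(t,x)$, we denote by $\nabla\Phi$ its gradient in $x$ and by $D^2\Phi$ its Hessian in $(t,x)$. We also set
\[
\dot\Phi(t,x,v)=\partial_t\Phi+v\cdot\nabla\Phi .
\]
Since $K$ is odd,
\[
\int\rho E\cdot\nabla\Phi=\frac12\iint ff'K(z)\cdot\big(\nabla\Phi(x)-\nabla\Phi(x')\big).
\]
Testing \eqref{VPB} against $\dot\Phi$ therefore gives
\begin{equation}\label{virial}
\langle S,D^2\Phi\rangle=\Big[\int f\dot\Phi\Big]_0^T-\int_0^T\!\!\int f\,(v\wedge B)\cdot\nabla\Phi\,dt .
\end{equation}
By conservation of mass and energy, the bracket is $O(\norme{\nabla_{t,x}\Phi}_\infty)$.

We use Serre's inequality \cite{S1,S2} in the following dual form, which is proved in the appendix.

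\begin{lemma}\label{lem:serre}
Let $n\geq2$ and $\lambda_1,\dots,\lambda_n>0$. Let $A\in L^1(\R^n)$ take values in the nonnegative symmetric $n\times n$ matrices. Assume that $\int A:D^2\Phi\leq a$ for every smooth convex $\Phi$ with $|\partial_i\Phi|\leq1/\lambda_i$ for all $i$. Then
\[
\int_{\R^n}(\det A)^{\frac1{n-1}}\leq C_n\,(a^n\lambda_1\cdots\lambda_n)^{\frac1{n-1}} .
\]
\end{lemma}

Let $\cC_P$ be the set of smooth convex functions on $\R^4$ with $|\partial_t\Phi|\leq1$ and $|\partial_{x_i}\Phi|\leq1/P$ for $i=1,2,3$. This set decreases with $P$, and it is stable under averaging over translations. We say that a function $0\leq g\leq f$ has \emph{cost $a$ at speed $P$} if
\[
\int_0^T\!\!\int g\ \hat v\cdot D^2\Phi\,\hat v\,dt\leq a\qquad\text{for all }\Phi\in\cC_P .
\]

\begin{lemma}\label{lem:cost}
If $g$ and $h$ have costs $a$ and $b$ at speed $P$, then for every $\ell>0$
\begin{align}
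\int_0^T\!\!\int\rho_g^2\,dt&\lesssim Pa^{4/3},\label{L2}\\
\int_0^T\!\!\iint_{r\leq\ell}gh'\,|v-v'|^2\,dt&\lesssim\ell Pab.\label{pass}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{L2} we argue as in \cite{W1,Wu}. At a point $(t,x)$ where $\rho_g>0$, let $\Sigma$ be the covariance matrix of the probability measure $g\,dv/\rho_g$. By Chebyshev's inequality, half of the mass lies in an ellipsoid of volume $C\sqrt{\det\Sigma}$. Since $g$ is bounded, $\det\Sigma\gtrsim\rho_g^2$. Thus
\[
\det\int g\,\hat v\otimes\hat v\,dv=\rho_g^4\det\Sigma\gtrsim\rho_g^6,
\]
and we apply Lemma \ref{lem:serre} with $n=4$.

For \eqref{pass} we may assume $a,b>0$. Let $G=g/a+h/b$. For $i\in\{1,2,3\}$, $t\in[0,T]$ and $y\in\R$, set
\[
A(t,y)=\frac1{2\ell}\int_{|x_i-y|\leq\ell}G\ (1,v_i)\otimes(1,v_i),
\]
and extend $A$ by zero in time. Testing $A$ against a function $\Phi(t,y)$ amounts to testing $G$ against an average of translates of $\Phi(t,x_i)$. So Lemma \ref{lem:serre} with $n=2$ gives $\int\det A\,dy\,dt\lesssim P$. On the other hand,
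\[
\int\det A\,dy=\frac1{8\ell^2}\iint GG'(v_i-v_i')^2\,(2\ell-|z_i|)_+
\geq\frac1{8\ell ab}\iint_{|z_i|\leq\ell}gh'(v_i-v_i')^2 .
\]
It remains to integrate in time and sum over $i$.
\end{proof}

\subsection{Flattening the test function}

\begin{proposition}\label{prop:ext}
There is $1\leq R_1\lesssim1$ such that, with $\Omega=\{x:\max_i|x_i|>R_1\}$,
\begin{equation}\label{ext}
\langle\one_\Omega S,D^2\Phi\rangle\lesssim1\qquad\text{for all }\Phi\in\cC_1 .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Fields with compact support.} Suppose that $B$ vanishes outside a compact convex set $\cK\subset\{|x|\leq R\}$. Let $d(x)=\operatorname{dist}(x,\cK)$, let $\delta>0$, and put $\Gamma=6(1+R/\delta)$. For $\Phi\in\cC_1$ we define
\begin{equation}\label{flat}
\widetilde\Phi(t,x)=\max\big\{\Phi(t,x)+\Gamma\,(d(x)-2\delta),\ \Phi(t,0)\big\}.
\end{equation}
This function is convex, with Lipschitz constant $O(\Gamma)$. We have $|\Phi(t,x)-\Phi(t,0)|\leq2(R+d(x))$. Hence the maximum equals its second argument when $d\leq\delta$, and its first argument when $d\geq3\delta$.

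Mollify at a scale $\epsilon<\delta$. Then $\nabla\widetilde\Phi_\epsilon=0$ on $\cK$, so the magnetic term in \eqref{virial} vanishes. Moreover $D^2\widetilde\Phi_\epsilon\geq0$ everywhere, and $D^2\widetilde\Phi_\epsilon\geq D^2\Phi_\epsilon$ on $\{d>4\delta\}$ because $d$ is convex. Letting $\epsilon\to0$, we find
\begin{equation}\label{extdelta}
\langle\one_{\{d>4\delta\}}S,D^2\Phi\rangle\lesssim\Gamma .
\end{equation}
The choice $\cK=\{|x|\leq R\}$, $\delta=1$ proves \eqref{ext}.

\emph{Fields with a tail.} Now assume the hypotheses of Theorem \ref{th:tail}. Let $R_0\geq2R+1$. Choose a smooth convex function $\psi$ that vanishes on $[0,R_0]$, with $0\leq\psi'\leq1$, and with $\psi'(s)\geq c$ and $\psi''(s)\geq cs^{-2}$ for $s\geq2R_0$. We apply \eqref{virial} to $\psi(|x|)$.

Let $v_\parallel$ and $v_\perp$ be the components of $v$ parallel and orthogonal to $x$. The kinetic integrand is $f\,(\psi''|v_\parallel|^2+\psi'|v_\perp|^2/|x|)$. In the Coulomb term every pair contributes a nonnegative amount. Keeping only the pairs with one particle in $\{|x|\leq R\}$ and using \eqref{confined}, we bound this term below by $c_0m_*\int f\psi'|x|^{-2}$, with $c_0>0$ an absolute constant. The magnetic integrand is at most
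\[
f\psi'\,\frac{\beta|v_\perp|}{|x|^2}\leq f\psi'\Big(\frac{|v_\perp|^2}{2|x|}+\frac{\beta^2}{2|x|^3}\Big).
\]
It is absorbed once we fix $R_0\geq\beta^2/(c_0m_*)$. Therefore
\begin{equation}\label{radial}
\int_0^T\!\!\int_{|x|\geq2R_0}f\,(1+|v|^2)\,|x|^{-2}\,dt\lesssim1 .
\end{equation}
We now repeat the first argument with $2R_0$ in place of $R$ and $\cK=\{|x|\leq2R_0\}$. The magnetic term is supported outside $\cK$, where it is bounded by \eqref{radial}.
\end{proof}

In particular, $f\one_\Omega$ has cost $O(1)$ at every speed. Let
\[
\Theta(x)=\frac2\pi\sum_{i=1}^3\int_0^{x_i}\arctan s\,ds .
\]
Then $\Theta\in\cC_1$ and $\hat v\cdot D^2\Theta\,\hat v\gtrsim|v|^2\jx^{-2}$. From \eqref{L2} and \eqref{ext} we obtain
\begin{equation}\label{extcons}
\int_0^T\!\!\int_\Omega\rho^2\,dt+\int_0^T\!\!\int_{x\in\Omega}f|v|^2\jx^{-2}\,dt\lesssim1 .
\end{equation}

\subsection{Fast particles leave the field}

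\begin{lemma}\label{lem:leave}
There is a power of two $P_1\lesssim1$ such that
\[
\Lambda:=\int_0^T\!\!\int_{|v|\geq P_1}f\jx^{-2}\,dt\lesssim1 .
\]
\end{lemma}

\begin{proof}
Let $R_2=2R_1$, so that $\{|x|\geq R_2\}\subset\Omega$. This region contributes $O(1)$ by \eqref{extcons}.

Let $P\geq P_1$ and $\tau=6R_2/P$. Consider a characteristic $(X,V)$ with $|X(t)|\leq R_2$ and $P\leq|V(t)|<2P$ at some time $t\leq T-\tau$. There are two cases.

If $|V(s)-V(t)|\leq P/2$ throughout $[t,t+\tau]$, then $|X(t+\tau)|\geq2R_2$. The particle spends a time at least $R_2/(3P)$ in the shell $Z=\{R_2\leq|x|\leq2R_2\}$, with speed at least $P/2$.

Otherwise there is a first time at which $|V(s)-V(t)|=P/2$. Until then $|V|\leq3P$, and $X$ stays in $D=\{|x|\leq19R_2\}$. By \eqref{slowfield}, the magnetic field and the particles of speed at most $P$ change $V$ by $O(\tau P^{4/3})=O(P^{1/3})$. This is at most $P/4$ if $P_1$ is large. So the particles faster than $P$ give an impulse of at least $P/4$.

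In both cases
\[
1\lesssim\frac1P\int_t^{t+\tau}\bigg[|V|^2\one_Z(X)+\one_{\{X\in D,\,|V|\leq3P\}}\int_{|v'|>P}\frac{f(s,x',v')}{|X-x'|^2}\,dx'dv'\bigg]ds .
\]
We integrate over these particles, using that the flow transports the measure $f\,dx\,dv$. We then integrate over $t$, which produces a factor $\tau$. The first term is bounded by \eqref{extcons}. In the second we integrate first over the particle in $D$, and use the second bound in \eqref{slowfield}. The times $t>T-\tau$ contribute $O(\tau)$. Hence
\[
\int_0^T\!\!\int_{|x|\leq R_2,\ P\leq|v|<2P}f\,dt\lesssim P^{-1}+P^{-2/3}\Lambda .
\]
Summing over $P\geq P_1$ gives $\Lambda\lesssim1+P_1^{-2/3}\Lambda$. Since $\Lambda$ is finite, the lemma follows for $P_1$ large.
\end{proof}

\section{Propagation of velocity moments}\label{sec:prop}

To each speed $P$ we attach three quantities:
\[
\mu_P=\sup_{t\leq T}\int_{v\in W_P}f,\qquad
\alpha_P=\sup_{\Phi\in\cC_P}\langle\one_\Omega S_{W_P},D^2\Phi\rangle,\qquad
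L_P=\int_0^T\!\!\int_{v\in W_P}f\jx^{-2}\,dt .
\]
We set $u_P=\mu_P+\alpha_P+PL_P$. Section \ref{sec:ext} shows that
\begin{equation}\label{apriori}
\mu_P+\alpha_P\lesssim1\quad\text{for all }P,\qquad L_P\lesssim1\quad\text{for }P\geq2P_1 .
\end{equation}
Our goal is to prove that $u_P$ decays with $P$.

\subsection{Localization in velocity}

Fix $P\geq4$. Let $\widetilde W=\{P/8\leq|v|\leq8P\}$ and $\tilde\rho=\int_{\widetilde W}f\,dv$. We call a pair of particles \emph{comoving} if $v,v'\in\widetilde W$ and $|v-v'|\leq P/8$. Define
\[
J_P=\int_0^T\!\!\iint_{\text{comoving}}ff'\,\frac{|v-v'|}{r^2}\,dt,\qquad
I_P=\int_0^T\!\!\iint_{v\in\widetilde W,\ |v-v'|\geq P/16}\frac{ff'}{r^2}\,dt,
\]
and
\[
e_P=P^{-2}J_P+P^{-1}I_P+\int_0^T\!\!\int\big(P^{-5}\tilde\rho^{\,2}+\tilde\rho\,\jx^{-2}\big)\,dt .
\]
The factor $|v-v'|$ in $J_P$ is essential, because particles with nearly equal velocities can interact for a very long time.

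\begin{proposition}\label{prop:loc}
For $P\geq4$,
\begin{align}
\mu_P&\lesssim\int_{P/4\leq|v|\leq4P}f^{in}+e_P,\label{mass}\\
\alpha_P+PL_P&\lesssim\sum_{P/4\leq Q\leq4P}\mu_Q+e_P.\label{locvir}
\end{align}
\end{proposition}

\begin{proof}
Let $\chi(v)=\chi_0(|v|/P)$, where $0\leq\chi_0\leq1$ is smooth, equals $1$ on $[\frac12,2]$ and is supported in $[\frac14,4]$. Let $\Phi\in\cC_P$. Then $|\dot\Phi|\lesssim1$ for $v\in\widetilde W$. Put
\[
p(t,x,v)=\nabla_v(\chi\dot\Phi)=\chi\nabla\Phi+\dot\Phi\,\nabla\chi .
\]
Since $\chi$ is radial, $(v\wedge B)\cdot\nabla\chi=0$. Therefore
\begin{equation}\label{ddt}
\frac d{dt}\int f\chi\dot\Phi=\int f\chi\,\hat v\cdot D^2\Phi\,\hat v
+\frac12\iint ff'K(z)\cdot\big(p(x,v)-p(x',v')\big)+O\Big(\int\tilde\rho\,\jx^{-2}\Big).
\end{equation}

\emph{Step 1: splitting the pair term.} Let $\eta$ be smooth, even and supported in the ball of radius $1/8$, with $\eta(0)=1$. Set
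\[
\xi(v,v')=\nabla\chi\Big(\frac{v+v'}2\Big)\,\eta\Big(\frac{v-v'}P\Big),\qquad \bar\chi=\min\{\chi(v),\chi(v')\}.
\]
Then $|\xi|\lesssim P^{-1}$, $|\nabla\xi|\lesssim P^{-2}$ and $\xi(v,v)=\nabla\chi(v)$. On the support of $\xi$ the pair is comoving, and both speeds lie in $[3P/16,5P]$. We write
\begin{equation}\label{split}
p(x,v)-p(x',v')=\bar\chi\,\big(\nabla\Phi(x)-\nabla\Phi(x')\big)+\xi\,\big(\dot\Phi(x,v)-\dot\Phi(x',v')\big)+\mathcal R-\mathcal R',
\end{equation}
where
\[
\mathcal R=(\chi(v)-\bar\chi)\nabla\Phi(x)+(\nabla\chi(v)-\xi)\,\dot\Phi(x,v),
\]
and $\mathcal R'$ is obtained by exchanging the two particles. The remainder $\mathcal R$ vanishes unless $v\in\operatorname{supp}\chi$ or $\xi\neq0$. Consequently
\[
|\mathcal R|\lesssim P^{-2}|v-v'|\,\one_{\text{comoving}}+P^{-1}\one_{\{v\in\widetilde W,\ |v-v'|>P/8\}} .
\]
So $\mathcal R$ and $\mathcal R'$ contribute $O(e_P)$ to the time integral of \eqref{ddt}.

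For $\Phi=t$, the Hessian and the first two terms in \eqref{split} vanish. Integrating \eqref{ddt} up to an arbitrary time then proves \eqref{mass}.

For general $\Phi$, convexity gives $K(z)\cdot(\nabla\Phi(x)-\nabla\Phi(x'))\geq0$. Hence the kinetic term in \eqref{ddt} and the first term in \eqref{split} together contribute at least $\langle S_{W_P},D^2\Phi\rangle$.

\emph{Step 2: the corrector.} The second term in \eqref{split} has neither a sign nor a factor $|v-v'|$. We remove it by means of
\[
N(t)=\frac12\iint ff'\,K(z)\cdot\xi(v,v')\,\big(\Phi(t,x)-\Phi(t,x')\big).
\]
Since $|\Phi(t,x)-\Phi(t,x')|\lesssim r/P$, the bounds \eqref{basic} give $|N|\lesssim\int\tilde\rho$. The kernel defining $N$ is $O(1/r)$ and its first derivatives are locally $O(1/r^2)$. It therefore belongs to $W^{1,1}_{\rm loc}$, and we may differentiate using the equation. This yields
\begin{align*}
\frac{dN}{dt}={}&\frac12\iint ff'\,K(z)\cdot\xi\,\big(\dot\Phi(x,v)-\dot\Phi(x',v')\big)
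+O\Big(P^{-2}\iint_{\text{comoving}}ff'\,\frac{|v-v'|}{r^2}\Big)\\
&+O\Big(P^{-3}\int_{3P/16\leq|v|\leq5P}f\,\big(|E|+P\jx^{-2}\big)\,\big(\tilde\rho*|\cdot|^{-1}\big)\Big).
\end{align*}
The first error comes from differentiating $K$, and its time integral is $O(e_P)$. The second comes from differentiating $\xi$.

By \eqref{basic}, the magnetic part of the second error contributes $O(e_P)$. So does the part of $E$ created by velocities outside $\widetilde W$, since these differ from $v$ by at least $P/16$. For the rest of $E$ we use the Hardy--Littlewood--Sobolev inequality and interpolation:
\[
\int\tilde\rho\,\big(\tilde\rho*|\cdot|^{-2}\big)\lesssim\norme{\tilde\rho}_{3/2}^2\leq\norme{\tilde\rho}_1^{2/3}\norme{\tilde\rho}_2^{4/3},\qquad
\norme{\tilde\rho*|\cdot|^{-1}}_\infty\lesssim\norme{\tilde\rho}_1^{1/3}\norme{\tilde\rho}_2^{2/3}.
\]
The product of these bounds is $\norme{\tilde\rho}_1\norme{\tilde\rho}_2^2\lesssim P^{-2}\norme{\tilde\rho}_2^2$. This part therefore contributes $O(e_P)$ as well.

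We subtract $dN/dt$ from \eqref{ddt} and integrate in time to get
\[
\langle S_{W_P},D^2\Phi\rangle\lesssim\sup_{t\leq T}\int\tilde\rho+e_P .
\]
Taking the supremum over $\Phi$ bounds $\alpha_P$, and taking $\Phi=\Theta/P$ bounds $PL_P$. Since the sets $W_Q$ with $P/4\leq Q\leq4P$ cover $\widetilde W$, this proves \eqref{locvir}.
\end{proof}

\subsection{Estimate of the interactions}

Fix $Q$ and write
\[
g=f\,\one_{\{x\in\Omega,\ v\in W_Q\}},\qquad h=f\,\one_{\{x\in\Omega\}},\qquad \alpha=\alpha_Q .
\]
At speed $Q$, the function $g$ has cost $\alpha$ and $h$ has cost $O(1)$.

\begin{lemma}\label{lem:I}
We have
\[
\int_0^T\!\!\iint_{|v-v'|\geq Q/64}\frac{gh'}{r^2}\,dt\lesssim Q^{-1/4}\alpha^{5/6}.
\]
\end{lemma}

\begin{proof}
Let $b>0$. By Young's inequality, \eqref{L2} and \eqref{extcons}, the pairs with $r\leq b$ contribute at most
\[
Cb\,\norme{\rho_g}_{L^2_{t,x}}\norme{\rho_h}_{L^2_{t,x}}\lesssim b\,Q^{1/2}\alpha^{2/3}.
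\]
By \eqref{pass}, the pairs with $\ell/2<r\leq\ell$ contribute $O(\ell^{-2}Q^{-2}\cdot\ell Q\alpha)$. The sum over $\ell=2b,4b,\dots$ is $O(\alpha/(Qb))$. We conclude by optimizing in $b$.
\end{proof}

\begin{lemma}\label{lem:J}
We have
\[
\int_0^T\!\!\iint gg'\,\frac{|v-v'|}{r^2}\,dt\lesssim Q^{3/2}\alpha^{3/2}.
\]
\end{lemma}

\begin{proof}
For $\ell\in2^{\mathbb Z}$, let $J(\ell)$ be the contribution of the pairs with $\ell/2<r\leq\ell$.

\emph{Short distances.} By Young's inequality and \eqref{L2},
\[
\int_0^T\!\!\iint_{r\leq\ell}gg'\,dt\lesssim\ell^3Q\alpha^{4/3}.
\]
Since $|v-v'|\leq4Q$, this gives $J(\ell)\lesssim\ell Q^2\alpha^{4/3}$. Combined instead with \eqref{pass} and the Cauchy--Schwarz inequality, it gives $J(\ell)\lesssim Q\alpha^{5/3}$. The geometric mean of these two bounds is $\ell^{1/2}Q^{3/2}\alpha^{3/2}$, which can be summed over $\ell\leq1$.

\emph{Long distances.} Here we use the Coulomb part of the tensor. For $y\in\R^3$, let $D$ be the ball with center $y$ and radius $\ell$. Define the following functions of $(t,y)$:
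\[
m=\int_D\rho_g,\qquad q=\int_D\rho_g^2,\qquad \sigma^2=\operatorname{tr}\Sigma .
\]
Here $\Sigma$ is the covariance matrix of $v$ under the probability measure $m^{-1}g\one_D\,dx\,dv$, and we ignore the points where $m=0$. Then $\iint_{x,x'\in D}gg'|v-v'|^2=2m^2\sigma^2$. A pair with $r\leq\ell$ lies in $D$ for a set of centers $y$ of volume at least $c\ell^3$. Hence
\begin{equation}\label{Jl}
J(\ell)\lesssim\ell^{-5}\int_0^T\!\!\int m^2\sigma\,dy\,dt .
\end{equation}

Let $A(t,y)$ be the matrix that the time slice of $\one_\Omega S_{W_Q}$ assigns to $D$, and put $\Delta=(\det A)^{1/3}$. Because $\cC_Q$ is stable under averaging, $A/|D|$ satisfies the assumption of Lemma \ref{lem:serre} with $a=\alpha$ and $\lambda=(1,Q,Q,Q)$. Together with \eqref{pass} and \eqref{L2}, this gives
\begin{equation}\label{three}
\norme{m^2\sigma^2}_{L^1_{t,y}}\lesssim\ell^4Q\alpha^2,\qquad
\norme{q}_{L^1_{t,y}}\lesssim\ell^3Q\alpha^{4/3},\qquad
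\norme{\Delta}_{L^1_{t,y}}\lesssim\ell^4Q\alpha^{4/3}.
\end{equation}

We now bound $\Delta$ from below. The set $\Omega$ is a union of six half-spaces. For one of them, say $H$, the set $D\cap H$ carries a mass at least $m/6$. This set is convex, so the segment joining any two of its points stays in $D\cap\Omega$. The Coulomb part of $A$ is therefore at least
\begin{equation}\label{coul}
c\,\ell^{-3}\iint_{x,x'\in D\cap H}gg'\ \hat z\otimes\hat z .
\end{equation}
The intersection of $D$ with a slab of width $2w$ carries a mass at most $C(\ell^2wq)^{1/2}$. This is at most $m/12$ if $w=c\,m^2/(\ell^2q)$ with $c$ small. So for every unit vector $e$ and every $x$, the points $x'\in D\cap H$ with $|z\cdot e|\geq w$ carry a mass at least $m/12$. It follows that the spatial block of \eqref{coul} is at least $\kappa\,\mathrm{Id}$, where
\[
\kappa\simeq\ell^{-3}m^2w^2\simeq m^6\ell^{-7}q^{-2}.
\]
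Adding the kinetic part and taking the Schur complement, we obtain
\[
\Delta^3\geq m\det(m\Sigma+\kappa\,\mathrm{Id})\geq m^2\sigma^2\kappa^2\gtrsim m^{14}\sigma^2\ell^{-14}q^{-4}.
\]
We multiply by $(m^2\sigma^2)^5$ and take the twelfth root:
\[
m^2\sigma\lesssim\ell^{7/6}\,(m^2\sigma^2)^{5/12}\,q^{1/3}\,\Delta^{1/4}.
\]
Since $\frac5{12}+\frac13+\frac14=1$, H\"older's inequality, \eqref{Jl} and \eqref{three} give
\[
J(\ell)\lesssim\ell^{-5+\frac76+\frac53+1+1}\,Q\,\alpha^{\frac56+\frac49+\frac13}=\ell^{-1/6}Q\,\alpha^{29/18}.
\]
This can be summed over $\ell\geq1$. As $\alpha\lesssim1$ and $29/18>3/2$, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:e}
For $P\geq4$,
\[
e_P\lesssim P^{-1/2}\sum_{Q\geq P/4}\frac QP\,u_Q+P^{-5/4}\sum_{P/4\leq Q\leq4P}u_Q^{5/6}.
\]
\end{proposition}

\begin{proof}
Consider first the pairs in $J_P$ and $I_P$ with $x,x'\in\Omega$. The two speeds of a comoving pair have ratio at most $2$, so both velocities lie in one set $W_Q$ with $P/4\leq Q\leq16P$. By Lemmas \ref{lem:I} and \ref{lem:J}, these pairs contribute to $e_P$ at most a constant times
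\[
P^{-1/2}\sum_{P/4\leq Q\leq16P}\alpha_Q^{3/2}+P^{-5/4}\sum_{P/4\leq Q\leq4P}\alpha_Q^{5/6}.
\]
This is acceptable because $\alpha_Q^{3/2}\lesssim\alpha_Q$.

In each remaining pair, one particle lies in the bounded set $\R^3\setminus\Omega$, and the weight of the pair in $e_P$ is $O(P^{-1}r^{-2})$. The faster of the two particles has its velocity in some $W_Q$ with $Q\geq P/4$. We integrate first over the slower one. We use the first bound in \eqref{slowfield} if the faster particle lies in $\R^3\setminus\Omega$, and the second bound otherwise. The total is at most a constant times
\[
P^{-1}\sum_{Q\geq P/4}Q^{4/3}L_Q\lesssim P^{-2/3}\sum_{Q\geq P/4}\frac QP\,u_Q .
\]

Finally, we use \eqref{L2} in $\Omega$ and $\tilde\rho\lesssim P^3$ in its complement to get
\[
\int_0^T\!\!\int\big(P^{-5}\tilde\rho^{\,2}+\tilde\rho\,\jx^{-2}\big)dt
\lesssim\sum_{P/4\leq Q\leq4P}\big(P^{-4}\alpha_Q^{4/3}+L_Q\big)\lesssim P^{-1}\sum_{P/4\leq Q\leq4P}u_Q .\qedhere
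\]
\end{proof}

\subsection{Proof of Theorems \ref{th:main} and \ref{th:tail}}

Let $0<\varepsilon<1/4$. By Young's inequality,
\[
P^{-5/4}u^{5/6}\leq\varepsilon u+\varepsilon^{-5}P^{-15/2}\qquad(u\geq0).
\]
Propositions \ref{prop:loc} and \ref{prop:e} therefore give, for $P\geq\varepsilon^{-2}$,
\begin{equation}\label{rec}
u_P\leq C\int_{P/16\leq|v|\leq16P}f^{in}+C\varepsilon\sum_{Q\geq P/16}\frac QP\,u_Q+C\varepsilon^{-5}P^{-15/2},
\end{equation}
with $C$ independent of $\varepsilon$.

Let $P_0$ be the least power of two with $P_0\geq\max\{\varepsilon^{-2},32P_1\}$, and set $Y=\sum_{P\geq P_0}P^ku_P$. This sum is finite, because $f$ has compact support on $[0,T]$. We multiply \eqref{rec} by $P^k$ and sum over $P\geq P_0$. Since $\sum_{P\leq16Q}P^{k-1}Q\lesssim Q^k$ and $k<15/2$, we find
\[
Y\leq CM_k(0)+C\varepsilon Y+C\sum_{P_0/16\leq Q<P_0}Q^ku_Q+C\varepsilon^{-5}.
\]
We fix $\varepsilon$ so that $C\varepsilon\leq1/2$, which also fixes $P_0$. In the remaining sum $Q\geq2P_1$, so this sum is $O(1)$ by \eqref{apriori}. Thus $Y\lesssim1+M_k(0)$. The terms of \eqref{mainest} with $P<P_0$ are controlled by the mass. This proves \eqref{mainest}, and with it Theorem \ref{th:tail}.

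If $f^{in}$ has compact support, we can instead multiply \eqref{rec} by $P^{15/2}$ and take the supremum over $P\geq P_0$. The same absorption bounds $\sup_PP^{15/2}u_P$ independently of $T$, which gives \eqref{tail}.

It remains to construct the solutions in Theorem \ref{th:main}. We use the usual interpolation inequality
\begin{equation}\label{interp}
\norme{\rho}_{(k+3)/3}\lesssim M_k^{3/(k+3)},
\end{equation}
which bounds $E$ in $L^\infty$ when $k>6$. For $B\in C^1$ and $f^{in}\in C_c^1$, there is a unique local classical solution, and it continues as long as its velocity support is bounded (see \cite[Section 4]{Wu}). By \eqref{mainest} with $k=7$, the field $E$ is bounded on the interval of existence. Since $B$ does no work, speeds grow at most linearly. So the solution is global.

In the general case we truncate and mollify. We obtain data $f^{in}_n\in C_c^\infty$ converging to $f^{in}$ in $L^1((1+|v|^k)\,dx\,dv)$, with $\norme{f_n^{in}}_\infty\leq\norme{f^{in}}_\infty$. We also obtain smooth fields $B_n\to B$ almost everywhere, bounded by $\norme B_\infty$ and supported in $\{|x|\leq R+1\}$. The solutions $f_n$ satisfy \eqref{mainbound} uniformly in $n$.

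The passage to the limit is the standard one. Along a subsequence, $f_n(t)\rightharpoonup f(t)$ weakly-$*$ in $L^\infty$ for every $t$. By \eqref{basic}, elliptic regularity and the continuity equation, $E_n\to K*\rho$ strongly in $L^1_{\rm loc}$. Hence $f$ is a weak solution, and \eqref{mainbound} follows by lower semicontinuity. For $k>6$, the bound on $E$ follows from \eqref{interp}. \qed

\section{Proofs regarding dispersion}\label{sec:disp}

\begin{proof}[Proof of Theorem \ref{th:disp}]
(i) The proof of \eqref{extdelta} uses no bound on $B$. It shows that $f\one_{\{d>\delta\}}$ has a cost at speed $1$ that does not depend on $T$. We apply \eqref{L2} and let $T\to\infty$.

(ii) We may assume that $B$ is parallel to the third axis. The magnetic term in \eqref{virial} then vanishes for $\Phi=\Phi(t,x_3)$. The proof of \eqref{pass} for $i=3$ uses only such test functions, so
\begin{equation}\label{parallel}
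\int_0^\infty\!\!\iint_{r\leq4}ff'\,(v_3-v_3')^2\,dt<\infty .
\end{equation}
Let $\omega(t)$ be the supremum of the mass contained in a unit ball at time $t$. We claim that $\omega(t)\to0$.

Suppose that $\omega(t_n)>2\nu>0$ along a sequence $t_n\to\infty$. Since $\int|v|f\lesssim1$, some ball $D$ of radius $2$ contains a mass at least $\nu$ throughout $[t_n,t_n+c\nu]$. By \eqref{basic} we can choose $V$ so that the speeds above $V$ carry a mass at most $\nu/4$. Next we choose $w>0$ so that, for every $v_3$, the set
\[
\{x'\in D,\ |v'|\leq V,\ |v_3'-v_3|\leq w\}
\]
carries a mass at most $CV^2w\leq\nu/4$. The inner integral in \eqref{parallel} is then at least $\nu^2w^2/2$ on each of these time intervals. This contradiction proves the claim.

Splitting at the distances $\epsilon<1<\ell$ and using $\norme\rho_{5/3}\lesssim1$, we get
\[
\norme{E(t)}_2^2=\iint\frac{ff'}{4\pi r}\lesssim\epsilon^{1/5}+\epsilon^{-1}\ell^3\omega(t)+\ell^{-1}.
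\]
We let $t\to\infty$, and then $\epsilon\to0$ and $\ell\to\infty$.
\end{proof}

\section*{Appendix}

The following argument is Serre's proof by optimal transport \cite{S1}. We include it because our assumption involves only convex test functions.

\begin{proof}[Proof of Lemma \ref{lem:serre}]
Let $\Pi=\prod_i[-1/\lambda_i,1/\lambda_i]$. Let $h\geq0$ be bounded and compactly supported, with $\int h=|\Pi|$. By Brenier's theorem \cite{Br}, there is a convex function $\Phi$ on $\R^n$ whose gradient takes values in $\Pi$ and sends the measure with density $h$ to Lebesgue measure on $\Pi$. Let $H$ be the absolutely continuous part of $D^2\Phi$. By \cite[Theorem 4.4]{Mc}, $\det H=h$ almost everywhere on $\{h>0\}$.

The mollifications of $\Phi$ are admissible test functions, and their Hessians converge to $H$ almost everywhere. Fatou's lemma and the arithmetic-geometric mean inequality give
\[
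a\geq\int A:H\geq n\int(\det A)^{1/n}h^{1/n}.
\]
The functions $h^{1/n}$ are dense among the nonnegative functions of $L^n$ norm $|\Pi|^{1/n}$. By duality,
\[
\norme{(\det A)^{1/n}}_{n/(n-1)}\leq\frac a{n|\Pi|^{1/n}} .
\]
Since $|\Pi|=2^n/(\lambda_1\cdots\lambda_n)$, this is the stated inequality.
\end{proof}

\end{document}
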